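\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ggo}{\mathfrak{g}}
\newcommand{\hg}{\mathfrak{h}}
\newcommand{\fg}{\mathfrak{f}}
\newcommand{\ag}{\mathfrak{a}}
\newcommand{\tg}{\mathfrak{t}}
\newcommand{\mg}{\mathfrak{m}}
\newcommand{\vg}{\mathfrak{v}}
\newcommand{\ngo}{\mathfrak{n}}
\newcommand{\cca}{\mathcal{C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\unm}{\tfrac12}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Rc}{\operatorname{Rc}}
\newcommand{\Ric}{\operatorname{Ric}}
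\newcommand{\diag}{\operatorname{Diag}}

\title[Stably Ricci-diagonal bases of arbitrary Lie algebras]{Stably Ricci-diagonal bases and diagonal Ricci flows on arbitrary Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lauret and Will proved that a basis of a nilpotent Lie algebra is stably Ricci-diagonal if and only if it is nice. We remove the nilpotency hypothesis. The stably Ricci-diagonal bases of any real Lie algebra are characterized as modifications of nice ones by traceless diagonal derivations, subject to a condition on the Killing form. Every such basis contains a nice basis of an ideal, and the quotient is a direct sum of abelian and real hyperbolic Lie algebras. We then classify the Lie algebras on which every inner product has an orthonormal stably Ricci-diagonal basis. They are exactly those on which every left-invariant Ricci flow is diagonal; on all others, almost no left-invariant Ricci flow is diagonal.
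\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Milnor \cite{Mln} showed that every left-invariant metric on a $3$-dimensional unimodular Lie group has an orthonormal frame which diagonalizes the Ricci tensor, and keeps doing so when its vectors are rescaled. Following Payne \cite{Pyn}, a basis $\{X_1,\dots,X_n\}$ of a real Lie algebra $\ggo$ is called \emph{stably Ricci-diagonal} if the Ricci tensor of every diagonal left-invariant metric is diagonal. The Ricci flow then preserves the diagonal metrics. Two questions arise, both considered in \cite{LW}: what these bases look like, and which metrics admit an orthonormal one.

The known answers to the first question use the following notion. A basis is \emph{nice} for a skew-symmetric bracket with structure constants $c_{ij}^k$ if, given $i,j$, at most one $k$ has $c_{ij}^k\ne0$, and, given $i,k$, at most one $j$ has $c_{ij}^k\neq0$. Lauret and Will \cite[Theorem 1.1]{LW} proved that nice and stably Ricci-diagonal are equivalent for nilpotent Lie algebras. Krishnan \cite{Krs} proved the same for compact Lie algebras and bases that are orthonormal for a bi-invariant metric, as part of a result on compact homogeneous spaces. In general neither property implies the other \cite[Examples 5.4--5.6]{LW}. See \cite{DG} for a recent account of nice bases.

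Our first result answers this question for all Lie algebras. Write $[X_i,X_j]=\sum_k c_{ij}^kX_k$ and let $B$ be the Killing form. Define a skew-symmetric bracket $\nu$ and diagonal operators $D_i=\diag(d_{i1},\dots,d_{in})$ by
$$
\nu(X_i,X_j)=\sum_{k\ne i,j}c_{ij}^kX_k,\qquad d_{ij}=c_{ij}^j\quad (j\ne i),\qquad d_{ii}=-\tr\ad X_i .
$$
Each $D_i$ is traceless, and
\begin{equation}\label{modif}
[X_i,X_j]=\nu(X_i,X_j)+D_iX_j-D_jX_i .
\end{equation}

\begin{theorem}\label{ThmA}
A basis of a real Lie algebra is stably Ricci-diagonal if and only if the following conditions hold:
\begin{enumerate}
\item[(i)] the basis is nice for $\nu$;
\item[(ii)] $D_1,\dots,D_n$ are derivations of $\nu$;
\item[(iii)] $B(X_r,X_s)+\tr D_rD_s+d_{rs}d_{sr}=0$ for all $r\ne s$.
\end{enumerate}
\end{theorem}

Formula (\ref{modif}) resembles the modifications of Gordon and Wilson \cite{GW}, with diagonal derivations in place of skew-symmetric ones. Here, however, $\nu$ need not satisfy the Jacobi identity (Example \ref{notLie}).

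The second result locates the failure of niceness. Let $\RR\ltimes_A\RR^{n-1}$ be the Lie algebra with an abelian ideal $\RR^{n-1}$ on which a complementary vector acts by $A$. For $A=I$ and $n\geq2$ we call it \emph{real hyperbolic}. Equivalently, its bracket is $[X,Y]=l(X)Y-l(Y)X$ for some linear form $l\ne0$.

\begin{theorem}\label{ThmB}
Let $\{X_1,\dots,X_n\}$ be a stably Ricci-diagonal basis of a real Lie algebra $\ggo$. The vectors $X_i$ with $D_i=0$ span an ideal $\ggo_0$, and they form a nice, stably Ricci-diagonal basis of it. The quotient $\ggo/\ggo_0$ is a direct sum of an abelian Lie algebra and real hyperbolic Lie algebras, each summand being spanned by images of basis vectors.
\end{theorem}

In particular, $\ggo_0$ contains the second derived algebra of $\ggo$. The theorem of Lauret and Will, and that of Krishnan for Lie groups, are contained in the following special case of Theorem \ref{ThmA}.

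\begin{corollary}\label{typeR}
Suppose that all eigenvalues of all $\ad X$, $X\in\ggo$, lie in $\sqrt{-1}\,\RR$. Then a basis of $\ggo$ is stably Ricci-diagonal if and only if it is nice and $B$-orthogonal.
\end{corollary}

We turn to the second question. A left-invariant Ricci flow $g(t)$ is \emph{diagonal} if some basis of $\ggo$ is orthogonal for every $g(t)$. This holds when $g(0)$ has an orthonormal stably Ricci-diagonal basis. It also holds for algebraic solitons, which may have no such basis \cite[Section 5]{LW} (see also \cite[Theorem 5.2]{LL}). The $4$-dimensional analysis in \cite{IJL} covers only special families of metrics, and a non-diagonal flow appears in \cite[Example 5.7]{LW}. Other extensions of Milnor's frames are studied in \cite{HTT,Hnt}. We determine exactly how far Milnor's diagonalization extends. Let $\hg_{2m+1}$ denote the Heisenberg algebra and $\fg$ the $6$-dimensional free $2$-step nilpotent Lie algebra on three generators.

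\begin{theorem}\label{ThmC}
For a real Lie algebra $\ggo$ of dimension $n$, the following conditions are equivalent:
\begin{enumerate}
\item[(i)] There are finitely many stably Ricci-diagonal bases such that every inner product is, up to automorphism, diagonal in one of them.
\item[(ii)] Every inner product has an orthonormal stably Ricci-diagonal basis.
\item[(iii)] Every left-invariant Ricci flow is diagonal.
\item[(iv)] The set of inner products with diagonal Ricci flow is not of measure zero.
\item[(v)] $\ggo$ is isomorphic to one of the following:
\begin{enumerate}
\item[(a)] $\mathfrak{su}(2)$ or $\mathfrak{sl}_2(\RR)$;
\item[(b)] $\hg_{2m+1}\oplus\RR^k$ or $\fg\oplus\RR^k$, with $m\ge1$, $k\ge0$;
\item[(c)] $\RR\ltimes_A\RR^{n-1}$, where either $A\in\RR I$, or $A$ has minimal polynomial $(t-\lambda)(t-\lambda')$, with $\lambda,\lambda'\in\CC$, and $\tr A\in\{0,\pm(\lambda-\lambda')\}$.
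\end{enumerate}
\end{enumerate}
If these conditions hold and $\ggo$ is unimodular, one basis suffices in {\rm (i)}. If they fail, the inner products with diagonal Ricci flow lie in a proper real algebraic subset.
\end{theorem}

The proof of Theorem \ref{ThmA} begins, as in \cite{LW,Krs}, by comparing monomials in the Ricci tensor. The new step, there and in Theorem \ref{ThmB}, is to combine the resulting equations with the Jacobi identity. Theorem \ref{ThmC} is proved by degenerating $\ggo$ to a few test algebras, in the spirit of \cite{L1}. For algebras outside the list, we do not determine which exceptional metrics have a diagonal flow.

\section{On the existence of a stably Ricci-diagonal basis}\label{exist}

In this section we apply Theorem \ref{ThmA}, which is proved in Section \ref{proofA}. Consider first $\ggo=\RR\ltimes_A\RR^{n-1}$, with a basis such that $X_2,\dots,X_n$ span the ideal $\ag=\RR^{n-1}$ and $\ad X_1|_\ag=A$. Then $D_j=0$ for $j\ge2$ and $B(\ag,\ggo)=0$, so condition (iii) holds. If $A$ is block diagonal with blocks of size at most two, (i) holds as well. In that case the basis is stably Ricci-diagonal if and only if
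\begin{equation}\label{aacond}
A_{kk}=A_{jj}-\tr A\qquad\text{whenever } k\ne j \text{ and } A_{kj}\ne0 .
\end{equation}

\begin{example}
The matrix $A=\left[\begin{smallmatrix}0&1\\0&1\end{smallmatrix}\right]$ satisfies (\ref{aacond}); this is \cite[Example 5.4]{LW}. So does
$A=\left[\begin{smallmatrix}1&1&0\\0&1&0\\0&0&-2\end{smallmatrix}\right]$.
The latter gives a unimodular Lie algebra with a stably Ricci-diagonal basis and no nice basis at all. Indeed, by \cite[Section 3]{DG}, a nice basis would make a multiple of $A$ similar to a matrix with at most one nonzero entry in each row and column. Such a matrix, when invertible, is diagonalizable over $\CC$.
\end{example}

\begin{example}\label{notLie}
Consider the solvable Lie algebra given by
$$
\begin{array}{lll}
[X_1,X_2]=2X_2-2X_1, & [X_1,X_3]=-X_3, & [X_1,X_4]=2X_3+X_4,\\
& [X_2,X_3]=X_3+2X_4, & [X_2,X_4]=-X_4 .
\end{array}
$$
Here $\nu(X_1,X_4)=2X_3$, $\nu(X_2,X_3)=2X_4$, $D_1=-D_2=\diag(-2,2,-1,1)$ and $D_3=D_4=0$. Conditions (i) and (ii) are clear. The only nontrivial case of (iii) is $\{r,s\}=\{1,2\}$, where it reads $6-10+4=0$. So the basis is stably Ricci-diagonal, and $\ggo/\ggo_0$ is real hyperbolic of dimension two. The Jacobi identity for $\nu$ fails on $X_1,X_2,X_3$.
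\end{example}

\begin{proposition}\label{listok}
Every Lie algebra in Theorem \ref{ThmC}, {\rm (v)} satisfies Theorem \ref{ThmC}, {\rm (i)}, with a single basis in the unimodular case.
\end{proposition}

\begin{proof}
Two bases with the same structure constants differ by an automorphism. It therefore suffices to find, for each inner product, an orthogonal stably Ricci-diagonal basis whose structure constants belong to a finite list depending only on $\ggo$. In the unimodular case the list must have one element.

(a) By \cite[Section 4]{Mln}, there is an orthonormal basis with $[X_2,X_3]=a_1X_1$, $[X_3,X_1]=a_2X_2$, $[X_1,X_2]=a_3X_3$. After rescaling and permuting, $(a_1,a_2,a_3)$ is $(1,1,1)$ for $\mathfrak{su}(2)$ and $(1,1,-1)$ for $\mathfrak{sl}_2(\RR)$. The basis is nice and $B$-orthogonal, and all $D_i$ vanish.

(b) Let $\vg=[\ggo,\ggo]^\perp$. For $\hg_{2m+1}\oplus\RR^k$, the bracket is given by a skew-symmetric form on $\vg$. Its orthogonal normal form gives, after rescaling, an orthogonal basis whose nonzero brackets are $[X_{2i-1},X_{2i}]=X_n$, $1\le i\le m$.

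For $\fg\oplus\RR^k$, split $\vg$ orthogonally into its central part and a $3$-dimensional space $\vg_0$. On $\vg_0$ we have $[X,Y]=L(X\times Y)$ for an isomorphism $L:\vg_0\to[\ggo,\ggo]$. An orthonormal eigenbasis of $L^tL$, its three brackets, and an orthogonal basis of the central part of $\vg$ form an orthogonal basis of $\ggo$. In both cases the basis is nice, all $D_i$ vanish and $B=0$.

(c) Choose $X_1\perp\ag$ with $\ad X_1|_\ag=A$. If $A\in\RR I$, any orthogonal basis of $\ag$ will do. Otherwise write $A=mI+A_0$ with $m=\unm(\lambda+\lambda')\in\RR$. Then $A_0^2=\delta I$, where $\delta=\tfrac14(\lambda-\lambda')^2\in\RR$.

We claim that $\ag$ is an orthogonal sum of $A$-invariant lines and planes. If $A_0^tA_0v=\sigma v$ with $v\neq0$ and $\sigma>0$, applying $A_0^t$ gives $\sigma A_0^tv=\delta A_0v$. Hence the span of $v$ and $A_0v$ is invariant under $A_0$ and $A_0^t$, and so is its orthogonal complement. The claim follows by induction. By splitting planes and pairing lines, we may assume that $A_0$ is non-scalar, hence traceless, on each plane, and that all lines have the same eigenvalue. The number of planes and this eigenvalue are then determined by the similarity class of $A$.

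Suppose that $\tr A=0$. On each plane the quadratic form $\la A_0v,v\ra$ is traceless, so it vanishes on two orthogonal lines. One of them is spanned by a vector $v$ with $A_0v\ne0$. In the orthogonal basis $v,A_0v$, the block of $A$ is $\left[\begin{smallmatrix}m&\delta\\1&m\end{smallmatrix}\right]$. Thus (\ref{aacond}) holds, and the structure constants are determined by $A$.

Suppose that $\tr A\ne0$. Then $\lambda-\lambda'$ is real and nonzero, so $\lambda$ and $\lambda'$ are real, and we may label them so that $\tr A=\lambda-\lambda'$. In each plane take an eigenvector $w$ for $\lambda'$ and a nonzero $v\perp w$. Then $Av=\lambda v+cw$, with $c\in\{0,1\}$ after rescaling. Again (\ref{aacond}) holds, and there are finitely many possibilities.
\end{proof}

\section{Technical preliminaries}\label{prelim}

We use the varying brackets approach of \cite{LW,L2}. The group $\mathrm{GL}_n(\RR)$ and its Lie algebra act on $V=\Lambda^2(\RR^n)^*\otimes\RR^n$ by
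$$
Q\cdot\mu=Q\mu(Q^{-1}\cdot,Q^{-1}\cdot),\qquad \pi(\alpha)\mu=\alpha\mu(\cdot,\cdot)-\mu(\alpha\cdot,\cdot)-\mu(\cdot,\alpha\cdot).
$$
For a Lie bracket $\mu\in V$, let $\Ric_\mu$ be the Ricci operator of the canonical inner product. By (\ref{ricci}), $\mu\mapsto\Ric_\mu$ is the restriction of a quadratic map on $V$. The orbit of $\ggo$ in $V$ consists of the expressions of its bracket in orthonormal bases of all its inner products.

We say that $\ggo$ \emph{degenerates} to $\ggo'$ if the orbit of $\ggo'$ lies in the closure of the orbit of $\ggo$. Only the following construction is needed. Give each basis vector $X_i$ a \emph{degree} $a_i\in\RR$, in such a way that $a_i+a_j\geq a_k$ whenever $c_{ij}^k\ne0$. In the basis $\{s^{a_i}X_i\}$ the structure constants are $s^{a_i+a_j-a_k}c_{ij}^k$. Letting $s\to0$, we see that $\ggo$ degenerates to the Lie algebra obtained by keeping only the $c_{ij}^k$ with $a_i+a_j=a_k$.

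We write $\nu_{ij}^k$ for the structure constants of $\nu$. Thus $\nu_{ij}^k=c_{ij}^k$ if $i,j,k$ are distinct, and $\nu_{ij}^k=0$ otherwise. Note that $c_{ij}^i=-d_{ji}$ for $i\ne j$. A matrix $\diag(t_1,\dots,t_n)$ is a derivation of $\nu$ if and only if $t_k=t_i+t_j$ whenever $\nu_{ij}^k\neq0$.

\section{Proof of Theorem \ref{ThmA}}\label{proofA}

\begin{lemma}\label{expansion}
A basis is stably Ricci-diagonal if and only if it satisfies conditions {\rm (i)} and {\rm (iii)} of Theorem \ref{ThmA}, together with
\begin{equation}\label{weak}
d_{ik}=d_{ii}+d_{ij}\qquad\text{whenever }\nu_{ij}^k\ne0 .
\end{equation}
\end{lemma}

\begin{proof}
Consider the diagonal metric with $\la X_i,X_i\ra=x_i>0$. The vector $H$ in (\ref{ricci}) equals $-\sum_i d_{ii}X_i/x_i$, so
\begin{align*}
2\Rc(X_r,X_s)={}&-\sum_{i,k}c_{ri}^kc_{si}^k\frac{x_k}{x_i}+\sum_{i<j}c_{ij}^rc_{ij}^s\frac{x_rx_s}{x_ix_j}\\
&-B(X_r,X_s)+\sum_i d_{ii}\frac{c_{ir}^sx_s+c_{is}^rx_r}{x_i}.
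\end{align*}
Let $r\ne s$ and $J=\{1,\dots,n\}\smallsetminus\{r,s\}$. The constant terms of the three sums are, respectively,
$$
-\sum_{i\in J}d_{ri}d_{si},\qquad -d_{rs}d_{sr},\qquad -d_{rr}d_{sr}-d_{rs}d_{ss}.
$$
For $i\in J$, their coefficients of $x_s/x_i$ are $-c_{ir}^sd_{is}$, $c_{ir}^sd_{ir}$ and $c_{ir}^sd_{ii}$. The same holds with $r$ and $s$ interchanged. Therefore
\begin{align*}
2\Rc(X_r,X_s)={}&\sum_{i<j\text{ in }J}\nu_{ij}^r\nu_{ij}^s\frac{x_rx_s}{x_ix_j}-\sum_{i\ne k\text{ in }J}\nu_{ri}^k\nu_{si}^k\frac{x_k}{x_i}\\
&+\sum_{i\in J}\nu_{ir}^s(d_{ii}+d_{ir}-d_{is})\frac{x_s}{x_i}+\sum_{i\in J}\nu_{is}^r(d_{ii}+d_{is}-d_{ir})\frac{x_r}{x_i}\\
&-\big(B(X_r,X_s)+\tr D_rD_s+d_{rs}d_{sr}\big).
\end{align*}
The monomials in this formula are pairwise distinct, hence linearly independent as functions of $x_1,\dots,x_n>0$. As $r\neq s$ vary, the vanishing of the coefficients in the three lines gives (i), (\ref{weak}) and (iii), respectively.
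\end{proof}

Condition (ii) implies (\ref{weak}), so Theorem \ref{ThmA} follows from the next lemma.

\begin{lemma}
If {\rm (i)} and {\rm (\ref{weak})} hold, then every $D_l$ is a derivation of $\nu$.
\end{lemma}

\begin{proof}
Let $c=\nu_{ij}^k\neq0$. We must show that $d_{lk}=d_{li}+d_{lj}$. For $l=i,j$ this is (\ref{weak}), so let $l\ne i,j$. By (i),
$$
[X_i,X_j]=cX_k+d_{ij}X_j-d_{ji}X_i .
$$
Also by (i), $c_{mj}^k=0$ unless $m\in\{i,k\}$, and $c_{im}^k=0$ unless $m\in\{j,k\}$. The $X_k$-component of $[X_l,[X_i,X_j]]=[[X_l,X_i],X_j]+[X_i,[X_l,X_j]]$ is therefore
\begin{equation}\label{jac}
c\,c_{lk}^k+d_{ij}c_{lj}^k-d_{ji}c_{li}^k=c(d_{li}+d_{lj})-c_{li}^kd_{jk}+c_{lj}^kd_{ik}.
\end{equation}
If $l\ne k$, then $c_{li}^k=c_{lj}^k=0$, and (\ref{jac}) is the required identity. If $l=k$, then (\ref{jac}) and (\ref{weak}) give
$$
c(d_{ki}+d_{kj})=d_{ji}d_{ik}-d_{ij}d_{jk}=d_{ji}d_{ii}-d_{ij}d_{jj}.
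$$
The right-hand side equals $c\,d_{kk}$, because $\tr\ad[X_i,X_j]=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{typeR}]
Let the basis be stably Ricci-diagonal and fix $i$. The hypothesis on the eigenvalues gives $d_{ii}=0$. On $\ggo/\RR X_i$, the operator $\ad X_i$ induces $D_i+\nu(X_i,\cdot)$. By (\ref{weak}), it preserves each eigenspace of $D_i$. On the eigenspace with eigenvalue $d$, its trace is $d$ times the dimension. This trace is both real and imaginary, so $D_i=0$. Thus $\nu$ is the Lie bracket, and (i) and (iii) say that the basis is nice and $B$-orthogonal.

Conversely, if a nice basis had $c_{ij}^j\ne0$, this number would be a real eigenvalue of $\ad X_i$. So all $D_i$ vanish, and Theorem \ref{ThmA} applies.
\end{proof}

\begin{remark}
In the nilpotent case $B=0$. In the setting of \cite{Krs} we have $B(X_r,X_s)=-\sum c_{ri}^kc_{si}^k$, which vanishes for $r\neq s$ when the basis is nice. This recovers both theorems. The proof in \cite{LW} uses $c_{ij}^j=0$, which fails for some bases of nilpotent Lie algebras. The argument above shows that it holds for the stably Ricci-diagonal ones.
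\end{remark}

\section{Proof of Theorem \ref{ThmB}}\label{proofB}

Throughout this section the basis satisfies conditions (i)--(iii) of Theorem \ref{ThmA}. Let $\tg$ be the span of $D_1,\dots,D_n$, with the inner product $(T,T')=\tr TT'$. Its elements are traceless diagonal derivations of $\nu$. Define $w_k\in\tg$ by requiring $(w_k,T)$ to be the $k$-th diagonal entry of $T$, for all $T\in\tg$. Put $\tau_{ij}=(D_i,D_j)$. Then
$$
d_{ik}=(D_i,w_k),\qquad\text{and}\qquad w_k=w_i+w_j\quad\text{whenever }\nu_{ij}^k\ne0 .
$$
We denote matrix units by $E_{ij}$.

\begin{lemma}\label{key}
For all $i\ne j$,
\begin{equation}\label{star}
d_{ij}D_j-d_{ji}D_i+\sum_m\nu_{ij}^mD_m=\tau_{ij}(w_j-w_i).
\end{equation}
If $\tau_{ij}\ne0$, then $w_i+w_j=0$ or $E_{ii}-E_{jj}\in\tg$.
\end{lemma}

\begin{proof}
Let $U=\sum_mc_{ij}^mD_m=\diag(u_1,\dots,u_n)$ be the left-hand side of (\ref{star}). For $k\ne i,j$, the $(k,k)$ entry of $\ad[X_i,X_j]=[\ad X_i,\ad X_j]$ reads
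$$
u_k-\nu_{ij}^kd_{kk}=-\nu_{ij}^k(d_{ki}+d_{kj})+\sum_m(\nu_{im}^k\nu_{jk}^m-\nu_{jm}^k\nu_{ik}^m).
$$
Since $D_k$ is a derivation of $\nu$, we get
\begin{equation}\label{uk}
u_k=\sum_m(\nu_{im}^k\nu_{jk}^m-\nu_{jm}^k\nu_{ik}^m),\qquad k\ne i,j.
\end{equation}
Put $b=\sum_{k,m}\nu_{im}^k\nu_{jk}^m$. In any nonzero product $\nu_{im}^k\nu_{jk}^m$, the four indices are distinct, $w_k-w_m=w_i$ and $w_i+w_j=0$. Hence, for $T=\diag(t_1,\dots,t_n)\in\tg$,
$$
\sum_{k\ne i,j}t_ku_k=\sum_{k,m}(t_k-t_m)\nu_{im}^k\nu_{jk}^m=t_ib .
$$
If $w_i+w_j=0$, then $t_j=-t_i$ and $u_j=-u_i$. If $w_i+w_j\ne0$, then $b=0$ and $u_k=0$ for $k\neq i,j$; as $U$ is traceless, $U=u_i(E_{ii}-E_{jj})$. In both cases $u_j=-u_i$ and $(T,U)=(t_i-t_j)(\unm b+u_i)$. That is,
\begin{equation}\label{U}
U=(\unm b+u_i)(w_i-w_j).
\end{equation}

Next, in $B(X_i,X_j)=\sum_{k,m}c_{im}^kc_{jk}^m$, separate the terms with $k=i$, $m=j$ or $k=m$. This gives
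$$
B(X_i,X_j)=b+d_{ij}d_{ji}+\sum_m\nu_{ij}^m(d_{mi}-d_{mj})+\sum_{k\ne i,j}d_{ik}d_{jk}.
$$
On the other hand,
$$
u_i-u_j=2d_{ij}d_{ji}-d_{ij}d_{jj}-d_{ji}d_{ii}+\sum_m\nu_{ij}^m(d_{mi}-d_{mj}).
$$
So $B(X_i,X_j)=b+\tau_{ij}+u_i-u_j-d_{ij}d_{ji}$, and condition (iii) becomes $\unm b+u_i=-\tau_{ij}$. With (\ref{U}), this proves (\ref{star}). Finally, if $w_i+w_j\ne0$, then $U=-\tau_{ij}(E_{ii}-E_{jj})$ lies in $\tg$.
\end{proof}

\begin{lemma}\label{outputs}
If $\nu_{ij}^m\ne0$, then $D_m=0$.
\end{lemma}

\begin{proof}
We first note that
\begin{equation}\label{dagger}
\text{if }\nu_{ij}^m\ne0,\ p\ne m\text{ and }\tau_{pm}\ne0,\quad\text{then } w_p=-w_m .
\end{equation}
Otherwise, by Lemma \ref{key}, $E_{mm}-E_{pp}$ would be a derivation of $\nu$. Then $1$ would be a sum of two numbers in $\{0,-1\}$.

Assume now that $c=\nu_{ij}^m\ne0$ and $D_m\neq0$. Then $w_m=w_i+w_j$, and by (i) and (\ref{star}),
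\begin{equation}\label{cD}
cD_m=d_{ji}D_i-d_{ij}D_j+\tau_{ij}(w_j-w_i).
\end{equation}

\emph{Case 1: $\tau_{ij}\ne0$.} By (\ref{cD}), $w_i$ and $w_j$ are not both zero. By Lemma \ref{key}, there is $T\in\tg$ with $(w_i,T)=1$ and $(w_j,T)=-1$, and then $(w_m,T)=0$. So (\ref{dagger}) gives $\tau_{im}=\tau_{jm}=0$. Pairing (\ref{cD}) with $D_m$, we get $c|D_m|^2=\tau_{ij}(d_{mj}-d_{mi})$. After interchanging $i$ and $j$ if necessary, $d_{mi}\ne0$.

Now apply (\ref{star}) to the pair $m,i$, and take the inner product with $D_i\ne0$:
$$
d_{mi}|D_i|^2+\sum_q\nu_{mi}^q\tau_{qi}=0 .
$$
Thus some $q$ has $\nu_{mi}^q\ne0$ and $\tau_{qi}\ne0$. By (\ref{dagger}), $-w_i=w_q=w_m+w_i$. Pairing with $T$ gives $-1=1$, a contradiction.

\emph{Case 2: $\tau_{ij}=0$.} By (\ref{cD}), we may assume that $d_{ji}D_i\ne0$. Then $w_i\ne0$, $D_j\neq0$ and $c\tau_{im}=d_{ji}|D_i|^2\ne0$. By (\ref{dagger}), $w_m=-w_i$, so $w_j=-2w_i\ne-w_m$. Using (\ref{dagger}) again, $0=c\tau_{jm}=-d_{ij}|D_j|^2$, and so $d_{ij}=0$.

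It follows that $(D_i,w_i)=-\unm d_{ij}=0$ and that $D_m$ is a multiple of $D_i$. Hence $d_{im}=d_{mi}=0$. Since $\tau_{im}\neq0$, Case 1 applied to the pair $i,m$ shows that $\sum_q\nu_{im}^qD_q=0$. Then (\ref{star}) gives $0=\tau_{im}(w_m-w_i)=-2\tau_{im}w_i$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmB}]
By Lemma \ref{outputs}, $\nu$ takes values in $\ggo_0$. By (\ref{modif}), $\ggo_0$ is then an ideal on which the bracket equals $\nu$. Its basis is nice by (i) and $B$-orthogonal by (iii). The Killing form of an ideal is the restriction of $B$, so this basis is stably Ricci-diagonal by Theorem \ref{ThmA}.

Define skew-symmetric operators on $\tg$ by $K_iT=(w_i,T)D_i-(D_i,T)w_i$. By Lemma \ref{outputs}, equation (\ref{star}) says that $K_iD_j=K_jD_i$. Thus $(K_iD_j,D_k)$ is symmetric in $i,j$ and skew-symmetric in $j,k$, and so it vanishes. Hence $K_i=0$ for all $i$.

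From now on all indices lie in $I=\{i:D_i\ne0\}$. The equation $K_iD_i=0$ gives $w_i=\kappa_iD_i$ for some $\kappa_i\in\RR$, so $d_{ij}=\kappa_j\tau_{ij}$. If $i\neq j$ and $\tau_{ij}\ne0$, then by Lemma \ref{key} the vectors $w_i,w_j$ are both zero or both nonzero. Therefore $d_{ij}\ne0$ if and only if $d_{ji}\ne0$.

In $\ggo/\ggo_0$ the bracket is $[X_i,X_j]=d_{ij}X_j-d_{ji}X_i$. By (\ref{uk}) and Lemma \ref{outputs},
\begin{equation}\label{quot}
d_{ij}d_{jk}=d_{ji}d_{ik}\qquad\text{for distinct } i,j,k\in I .
\end{equation}
It follows that ``$i=j$ or $d_{ij}\ne0$'' is an equivalence relation on $I$. Its classes span commuting ideals of $\ggo/\ggo_0$. For distinct $i,j,k$ in one class, dividing (\ref{quot}) by $\kappa_k\tau_{ij}\neq0$ gives $\kappa_j\tau_{jk}=\kappa_i\tau_{ik}$, that is, $d_{kj}=d_{ki}$. So on a class with at least two elements we have $[X_i,X_j]=l_iX_j-l_jX_i$ with all $l_i\ne0$, which is a real hyperbolic algebra. The classes with one element span the abelian summand.
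\end{proof}

\section{Ricci flow on Lie groups}\label{RF}

In this section we prove Theorem \ref{ThmC}. Let $\mu\in V$ be a Lie bracket, and let $\la P(t)\cdot,\cdot\ra$ be the left-invariant Ricci flow starting at the canonical inner product. If $\Ric_t$ is its Ricci operator, then $P'=-2P\Ric_t$. For $Q=P^{1/2}$ we have
$$
\Ric_t=Q^{-1}\Ric_{Q\cdot\mu}Q,\qquad Q(0)=I,\qquad Q'(0)=-\Ric_\mu .
$$
Hence the derivative of $\Ric_t$ at $t=0$ is $\Ric_0'=-d\Ric|_\mu(\pi(\Ric_\mu)\mu)$. If the flow is diagonal, the operators $\Ric_t$ commute with each other, and so the polynomial map
$$
F(\mu):=\big[\Ric_\mu,\,d\Ric|_\mu(\pi(\Ric_\mu)\mu)\big]=-[\Ric_0,\Ric_0']
$$
vanishes at $\mu$.

Let $\cca$ be the class of Lie algebras on whose whole orbit $F$ vanishes. By continuity, $\cca$ is closed under degeneration. Since $F(\mu\oplus0)=F(\mu)\oplus0$, we also have that $\ggo\oplus\RR^k\in\cca$ implies $\ggo\in\cca$.

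We begin with three computations. Let $\mu_A$ be the bracket of $\RR\ltimes_A\RR^{n-1}$, with $e_1$ acting by $A$ on its orthogonal complement. By (\ref{aa}), $\pi(\Ric_{\mu_A})\mu_A=\mu_{A'}$, where $A'=[R_A,A]+\tr(S(A)^2)A$ (compare \cite{Arr}). Since $R_A$ is quadratic in $A$, the multiple of $A$ contributes only a multiple of $R_A$ to the derivative. Thus
\begin{equation}\label{FA}
F(\mu_A)=0\oplus[R_A,\dot R_A],\qquad\text{where }\dot R_A:=dR|_A([R_A,A]).
\end{equation}

\begin{lemma}\label{fil}
If $\ggo\in\cca$ and $0\ne X\in\ggo$, then the operator induced by $\ad X$ on $\ggo/\RR X$ has minimal polynomial of degree at most two.
\end{lemma}

\begin{proof}
Otherwise there is $Y$ such that $X$, $Y$, $[X,Y]$, $[X,[X,Y]]$ are linearly independent. Complete them to a basis, with degrees $1,2,3,4,4,\dots,4$. Then $\ggo$ degenerates to $\ngo_4\oplus\RR^{n-4}$, where $\ngo_4$ is given by $[X_1,X_2]=X_3$, $[X_1,X_3]=X_4$.

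It remains to see that $\ngo_4\notin\cca$. We use the metric of \cite[Example 5.7]{LW}, up to scaling. We have $\ngo_4\cong\RR\ltimes_A\RR^3$, where
$$
A=\left[\begin{smallmatrix}0&0&0\\1&0&0\\1&1&0\end{smallmatrix}\right],\qquad
C:=[A,A^t]=\left[\begin{smallmatrix}-2&-1&0\\-1&0&1\\0&1&2\end{smallmatrix}\right],\qquad
[C,A]=\left[\begin{smallmatrix}-1&0&0\\3&2&0\\6&3&-1\end{smallmatrix}\right].
$$
Then $R_A=\unm C$ and $\dot R_A=\unm[[C,A],A^t]=3C+\tfrac32\diag(1,0,-1)$. These matrices do not commute.
\end{proof}

\begin{lemma}\label{almostab}
If $\RR\ltimes_A\RR^{n-1}\in\cca$, then $A$ is as in Theorem \ref{ThmC}, {\rm (v), (c)}.
\end{lemma}

\begin{proof}
Suppose that $A\notin\RR I$. By Lemma \ref{fil}, its minimal polynomial has the form $(t-\lambda)(t-\lambda')$. Using the rational canonical form, we may assume that $A=A_1\oplus A_2$, where $A_1$ is a non-scalar $2\times2$ block with eigenvalues $\lambda,\lambda'$. Write
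$$
A_1=mI+Z+\kappa J,\qquad J=\left[\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right],
$$
with $Z$ symmetric and traceless, and put $Z^2=\sigma I$. Then $(\lambda-\lambda')^2=4(\sigma-\kappa^2)$. The matrix $A_1-mI$ is similar to $\left[\begin{smallmatrix}0&\delta/u\\u&0\end{smallmatrix}\right]$ for a fixed $\delta$ and any $u>0$. Taking $u$ large, we may assume that $\kappa\sigma\ne0$.

Put $W=JZ$ and $\theta=\tr A$. Then $[J,Z]=2W$, $[J,W]=-2Z$ and $[W,Z]=2\sigma J$. The first block of $R_A$ is $R_1=2\kappa W-\theta Z-\theta mI$, and
$$
[R_1,A_1]=4\kappa\sigma J+4\kappa^2Z+2\theta\kappa W .
$$
In the direction $[R_A,A]$, the numbers $m$ and $\theta$ have zero derivative, while
$$
\dot\kappa=4\kappa\sigma,\qquad \dot Z=4\kappa^2Z+2\theta\kappa W,\qquad \dot W=4\kappa^2W-2\theta\kappa Z .
$$
So $\dot R_1=(8\kappa\sigma+8\kappa^3-2\theta^2\kappa)W-8\theta\kappa^2Z$, and
\begin{equation}\label{block}
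[R_1,\dot R_1]=4\kappa\sigma\,\theta\big((\lambda-\lambda')^2-\theta^2\big)J .
\end{equation}
By (\ref{FA}) this must vanish, which proves the lemma.
\end{proof}

\begin{lemma}\label{six}
The $6$-dimensional Lie algebra $\ngo_6$ defined by $[X_1,X_2]=[X_3,X_4]=X_5$, $[X_1,X_3]=X_6$ is not in $\cca$.
\end{lemma}

\begin{proof}
On $\RR^4\oplus\RR^2$, write $\mu_{ij}=\mu(e_i,e_j)$ and let $\mu_{12}=\mu_{34}=u$, $\mu_{13}=v$, the other brackets being zero. Here $u,v\in\RR^2$ are independent and not orthogonal. This bracket is isomorphic to $\ngo_6$. Put $p=|u|^2$, $q=|v|^2$ and $s=\la u,v\ra$. By (\ref{ricci}), $\Ric_\mu=(-\unm K)\oplus R$, where
$$
K=\begin{bmatrix}p+q&0&0&-s\\0&p&s&0\\0&s&p+q&0\\-s&0&0&p\end{bmatrix},\qquad
R=\unm\sum_{i<j}\mu_{ij}\mu_{ij}^t=uu^t+\unm vv^t .
$$
The bracket $\pi(\Ric_\mu)\mu$ is again a map $\Lambda^2\RR^4\to\RR^2$. Its components are $R\mu_{ij}+\unm\varepsilon_{ij}$, where $\varepsilon_{ij}=\mu(Ke_i,e_j)+\mu(e_i,Ke_j)$. We have
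$$
\varepsilon_{12}=\varepsilon_{34}=(2p+q)u+sv,\qquad \varepsilon_{13}=2(p+q)v+2su .
$$
The derivative of $R$ in this direction is therefore
\begin{align*}
\dot R&=2R^2+\tfrac14\sum_{i<j}(\varepsilon_{ij}\mu_{ij}^t+\mu_{ij}\varepsilon_{ij}^t)\\
&=2R^2+(2p+q)uu^t+(p+q)vv^t+s(uv^t+vu^t)=4R^2+qR+p\,vv^t .
\end{align*}
So the second block of $F(\mu)$ is $[R,\dot R]=ps(uv^t-vu^t)\ne0$.
\end{proof}

We now show that $\cca$ contains only the algebras in Theorem \ref{ThmC}, (v). By Lemma \ref{almostab}, nothing remains to be proved for algebras with an abelian ideal of codimension one.

\begin{proposition}\label{nil}
A nilpotent $\ggo\in\cca$ has an abelian ideal of codimension one, or is as in Theorem \ref{ThmC}, {\rm (v), (b)}.
\end{proposition}

\begin{proof}
By Lemma \ref{fil}, $[X,[X,Y]]\in\RR X$ for all $X,Y$. Since $\ad[X,Y]$ is nilpotent, $[X,[X,Y]]=0$. Thus $[X,[Y,Z]]$ is alternating, and the Jacobi identity gives $3[X,[Y,Z]]=0$.

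Write $\ggo=\vg\oplus[\ggo,\ggo]$. Composing the bracket with linear forms identifies $[\ggo,\ggo]^*$ with a subspace $\Omega\subset\Lambda^2\vg^*$. If $\dim\Omega\le1$, then $\ggo$ is abelian or $\hg_{2m+1}\oplus\RR^k$. So let $\dim\Omega\geq2$.

Suppose that some $\omega\in\Omega$ has $\omega\wedge\omega\ne0$, and take $\eta\in\Omega$ independent of $\omega$. There is a $4$-dimensional subspace of $\vg$ on which $\omega$ is nondegenerate and $\omega,\eta$ are independent. Indeed, each of these is a nonempty Zariski open condition on $4$-tuples of vectors. In this subspace there are $X_1,X_3$ with $\omega(X_1,X_3)=0$ and $\eta(X_1,X_3)=1$; otherwise every vector would be an eigenvector of $\omega^{-1}\eta$. Complete them to a basis $X_1,\dots,X_4$ of the subspace in which $\omega=X_1^*\wedge X_2^*+X_3^*\wedge X_4^*$, and then to a basis of $\vg$. Let $Z_1,Z_2,\dots$ be the basis of $[\ggo,\ggo]$ dual to a basis $\omega,\eta,\dots$ of $\Omega$.

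Give degree $1$ to $X_1,X_3$, degree $2$ to $X_2,X_4$, and degree $3$ to the other basis vectors of $\vg$. Give degrees $3,2,0,\dots,0$ to $Z_1,Z_2,\dots$. Then $\ggo$ degenerates to $\ngo_6\oplus\RR^{n-6}$, contradicting Lemma \ref{six}.

Hence every nonzero element of $\Omega$ is decomposable, and so defines a plane in $\vg^*$. Any two of these planes meet nontrivially, since $\omega\wedge\eta=0$ for all $\omega,\eta\in\Omega$. Two distinct ones meet in a line $\ell$ and span a $3$-dimensional space $L$, and every other plane contains $\ell$ or lies in $L$. A plane not containing $\ell$ and a plane not lying in $L$ would meet trivially. So either all planes contain $\ell$, or all lie in $L$.

If all planes contain $\ell=\RR\xi$, then $\ker\xi\oplus[\ggo,\ggo]$ is an abelian ideal of codimension one. This is always the case when $\dim\Omega=2$. Otherwise $\Omega=\Lambda^2L$, and $\ggo\cong\fg\oplus\RR^k$.
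\end{proof}

\begin{proposition}\label{nonnil}
A non-nilpotent $\ggo\in\cca$ has an abelian ideal of codimension one, or is isomorphic to $\mathfrak{su}(2)$ or $\mathfrak{sl}_2(\RR)$.
\end{proposition}

\begin{proof}
Let $X$ be a regular element, and let $\ggo=\hg\oplus\mg$ be the Fitting decomposition of $\ad X$. Then $\hg$ is a nilpotent subalgebra containing $X$, $[\hg,\mg]\subset\mg$, and $\ad X$ is invertible on $\mg\ne0$ (see \cite[Chapter III]{Jcb}).

Suppose first that $\dim\hg\ge2$. The elements $Y\in\hg$ acting invertibly on $\mg$ are dense in $\hg$. For such $Y$, the operator $\ad Y$ is nilpotent on $\hg/\RR Y\neq0$. By Lemma \ref{fil}, its minimal polynomial on $\ggo/\RR Y$ is $t(t-\lambda)$ with $\lambda\ne0$. So $\ad Y$ is scalar on $\mg$ and $[Y,\hg]\subset\RR Y$. As $\hg$ is nilpotent, $[Y,\hg]=0$. By density, $\hg$ is abelian and acts on $\mg$ through a linear form $l\neq0$. Since $2l(X)$ is not an eigenvalue of $\ad X$, we have $[\mg,\mg]=0$. Thus $\ker l\oplus\mg$ is an abelian ideal of codimension one.

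Suppose now that $\hg=\RR X$, and put $A=\ad X|_\mg$. By Lemma \ref{fil}, the minimal polynomial of $A$ has degree at most two. Let $\lambda,\lambda'\in\CC\smallsetminus\{0\}$ be its roots, possibly equal. We may assume that $[\mg,\mg]\ne0$. Then one of $2\lambda$, $2\lambda'$, $\lambda+\lambda'$ belongs to $\{0,\lambda,\lambda'\}$. Up to relabeling, $\lambda'=2\lambda$ or $\lambda'=-\lambda$.

If $\lambda'=2\lambda$, then $\mg$ is an ideal. Giving degree $0$ to $X$ and degree $1$ to $\mg$, we see that $\ggo$ degenerates to $\RR\ltimes_A\RR^{n-1}$. But $|\tr A|\ge3|\lambda|>|\lambda-\lambda'|$, which contradicts Lemma \ref{almostab}.

If $\lambda'=-\lambda$, then $[Y,Z]=\omega(Y,Z)X$ on $\mg$, for some $2$-form $\omega\ne0$. The Jacobi identity and the invertibility of $A$ give
$$
\omega(Y_1,Y_2)Y_3+\omega(Y_2,Y_3)Y_1+\omega(Y_3,Y_1)Y_2=0,\qquad Y_1,Y_2,Y_3\in\mg .
$$
This forces $\dim\mg=2$. So $\ggo=[\ggo,\ggo]$ has dimension three, and hence is $\mathfrak{su}(2)$ or $\mathfrak{sl}_2(\RR)$.
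\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmC}]
Proposition \ref{listok} shows that (v) implies (i), and proves the assertion about unimodular algebras. Automorphisms and rescalings preserve stably Ricci-diagonal bases, so (i) implies (ii). For such a basis, the vector field $-2\Rc$ is tangent to the set of diagonal inner products, so (ii) implies (iii). Clearly (iii) implies (iv).

Suppose that (v) fails. By Lemma \ref{almostab} and Propositions \ref{nil} and \ref{nonnil}, $\ggo\notin\cca$. The commutator $[\Ric_0,\Ric_0']$ is a rational function of the initial inner product on $\ggo$, and it is therefore not identically zero. Its zero set is a proper real algebraic subset, hence has measure zero, and it contains every inner product with diagonal Ricci flow. So (iv) fails, and the last assertion also follows.
\end{proof}

\begin{example}
In dimension three, the list consists of the unimodular algebras, the real hyperbolic algebra, and $(\RR\ltimes_I\RR)\oplus\RR$. At the other extreme is $\RR\ltimes_A\RR^2$ with $A$ a Jordan block with nonzero eigenvalue. Each of its metrics is given by a nonzero multiple of a conjugate of $A$, so in (\ref{block}) we have $\lambda=\lambda'$, $\theta\ne0$ and $\sigma=\kappa^2\ne0$. Thus no left-invariant Ricci flow on this group is diagonal, and its Lie algebra has no stably Ricci-diagonal basis.
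\end{example}

\section{Appendix: the Ricci tensor of a left-invariant metric}

Let $\{e_i\}$ be an orthonormal basis of a metric Lie algebra, and define $H$ by $\la H,X\ra=\tr\ad X$. By \cite[7.38]{Bss},
\begin{equation}\label{ricci}
\begin{aligned}
\Rc(X,Y)={}&-\unm\sum_i\la[X,e_i],[Y,e_i]\ra+\tfrac14\sum_{i,j}\la[e_i,e_j],X\ra\la[e_i,e_j],Y\ra\\
&-\unm B(X,Y)-\unm\la[H,X],Y\ra-\unm\la[H,Y],X\ra .
\end{aligned}
\end{equation}
For the bracket $\mu_A$ of Section \ref{RF} we have $H=(\tr A)e_1$. With $S(A)=\unm(A+A^t)$, formula (\ref{ricci}) becomes
\begin{equation}\label{aa}
\Ric_{\mu_A}=\big(-\tr(S(A)^2)\big)\oplus R_A,\qquad R_A=\unm[A,A^t]-(\tr A)S(A).
\end{equation}

\end{document}
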